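\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vd}{\,\mathrm{d}}
\newcommand{\cvstable}{\xrightarrow[n\to\infty]{\text{stably}}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{data}{Data}
\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{remark}
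\newtheorem{remark}{Remark}

\begin{document}

\title{Maximum likelihood estimator for skew Brownian motion\\
observed with noise: optimal rates and efficiency}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The maximum likelihood estimator (MLE) of the parameter of a Skew Brownian
motion sampled exactly at frequency $n$ is known to be asymptotically mixed
normal with rate $n^{1/4}$. We extend this theorem to data with additive
noise of any level. The noise may have any log-concave density, any density
with finite Fisher information, or a power-type singularity, and it needs no
moments. We show that the MLE is asymptotically mixed normal and efficient
as soon as a consistent estimator exists. At a fixed noise level, the optimal
rate is $n^{1/8}$ for Gaussian noise and $n^{1/6}$ for uniform or exponential
noise. We also study the asymptotic variance. It tends to the noiseless one
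for small noise, and it has a universal form for large regular noise.
\end{abstract}

The Skew Brownian motion (SBM) is the standard model for a particle diffusing
through a partially permeable interface. Its parameter $\theta\in[-1,1]$
measures the preference of the particle for one side. Recorded positions or
prices usually carry measurement errors. These are especially harmful here:
the information on $\theta$ is collected very close to the interface, where a
small error is enough to hide the side on which the particle lies.

For exact observations at frequency $n$ on $[0,T]$, Lejay, Mordecki and Torres
found the limit law of the Maximum Likelihood Estimator (MLE) $\theta_n$ at
$\theta=0$ \cite{LMT14} and proved its consistency in general \cite{LMT19}.
Mazzonetto \cite{M} extended to the SBM the central limit theorem of Jacod
\cite{J98} for approximations of the local time $L$. With this tool, Lejay and
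Mazzonetto \cite[Theorem~1]{LM} proved that, for $\theta\in(-1,1)$,
\begin{equation}\label{eq:LM}
 n^{1/4}(\theta_n-\theta)\cvstable s(\theta)\frac{H}{\sqrt{L_T}},
\end{equation}
where $H$ is a standard Gaussian variable independent of the process. Later
work covers sticky thresholds \cite{AM} and the location of a volatility
threshold \cite{BHR}, again from exact observations.

The effect of noise is well understood for the volatility of a diffusion. The
optimal rate drops from $n^{1/2}$ to $n^{1/4}$ under Gaussian noise \cite{GJ},
and to $n^{1/3}$ under one-sided noise \cite{BJR}. We know of no such result
for the skewness. The noisy data form a hidden Markov model, but the usual
likelihood theory for these models \cite{BRR,DMOH} requires a fixed, positive
recurrent hidden chain. Here the chain is null recurrent and the model changes
with $n$. The score is no longer a sum of functions of two consecutive
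observations, so the method of \cite{LM} does not apply either.

In this article we prove the counterpart of \eqref{eq:LM} for the data
$X_{i/n}+\sigma_n\varepsilon_i$, where the levels $\sigma_n\geq0$ are
arbitrary. Under a mild hypothesis on the noise density, either no consistent
estimator exists, or
\[
 r_n(\theta_n-\theta)\cvstable\frac{H}{\sqrt{L_T}}
\]
and the MLE is asymptotically efficient. If the squared Hellinger distance
between the noise and its shift by a small $u$ is of order $|u|^\alpha$, the
second case occurs exactly when $\sigma_n=o(n^{1/\alpha})$, and
\begin{equation}\label{eq:rate}
 r_n\asymp n^{1/4}\,(1+\sigma_n\sqrt n)^{-\alpha/(4+2\alpha)} .
\end{equation}
The convergence \eqref{eq:LM} is the case $\sigma_n=0$. It remains true, with
the same constant, whenever $\sigma_n\sqrt n\to0$.

As in \cite{GJ}, we compare the data with a richer experiment in which the
hidden process is revealed at the ends of long blocks. Two arguments control
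this comparison. First, revealing the path of $|X|$ turns the likelihood into
a product over excursions, which gives sharp bounds on the score. Excursions
were used to interpret the noiseless MLE in \cite{LMT19}. Second, two
independent draws of the path given the data meet quickly, and they can be
exchanged once they have met. This exchange is the path switching of Karlin
and McGregor \cite{KM}. Couplings of conditioned chains were used for filter
stability in \cite{DMR}. To pass from the likelihood to its maximizer we follow
the scheme of Ibragimov and Has'minskii \cite{IH}.

\bigskip
\textbf{Outline.} Section~\ref{sec:main} contains the statements. In
Section~\ref{sec:score} we approximate the score by a martingale, uniformly in
the noise level. Section~\ref{sec:coef} deals with the limiting information,
and Section~\ref{sec:proofs} completes the proofs.

\section{Main results}\label{sec:main}

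Let $X$ be the strong solution of $X_t=X_0+B_t+\theta L_t$, where $B$ is a
Brownian motion and $L$ is the symmetric local time of $X$ at $0$. We use the
following classical facts \cite{L06}. The process $|X|$ is a reflected Brownian
motion. Given $|X|$, the signs of the excursions away from $0$ are independent
with mean $\theta$. With $\varphi_t$ the centered Gaussian density of variance
$t$, the transition density and the invariant measure are
\begin{equation}\label{eq:density}
 p_\theta(t,x,y)=\varphi_t(y-x)+\theta\sgn(y)\varphi_t(|x|+|y|),\qquad
 \mu_\theta(\mathrm dx)=(1+\theta\sgn x)\vd x .
\end{equation}
Set $k_\theta(x,y):=\partial_\theta\log p_\theta(1,x,y)$. The constant in
\eqref{eq:LM} is given by
$s(\theta)^{-2}=\iint k_\theta(x,y)^2p_\theta(1,x,y)\vd y\,\mu_\theta(\mathrm dx)$.

\begin{data}
The SBM starts from $X_0=0$, and we are given
\[
 Y_i=X_{i/n}+\sigma_n\varepsilon_i,\qquad i=1,\dots,\lfloor nT\rfloor .
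\]
The $\varepsilon_i$ are i.i.d.\ with density $g$ and independent of $X$. Both
$g$ and $\sigma_n\geq 0$ are known. We put $\tau_n:=\sigma_n\sqrt n$.
\end{data}

With the convention $Y_0=z_0=0$, the likelihood is
\[
 \Lambda_n(\theta):=\int\prod_{i=1}^{\lfloor nT\rfloor}
 p_\theta\bigl(1/n,Y_{i-1}-\sigma_nz_{i-1},Y_i-\sigma_nz_i\bigr)g(z_i)\vd z .
\]
It is a polynomial in $\theta$. The MLE $\theta_n$ is any measurable maximizer
of $\Lambda_n$ over $[-1,1]$.

The noise enters through its Hellinger modulus
\[
 \sh(u):=\int\bigl(\sqrt{g(y-u)}-\sqrt{g(y)}\bigr)^2\vd y,\qquad \sh(\pm\infty):=2 .
\]

\begin{hypothesis}\label{hyp}
There are $\beta,C_0>0$ such that $\sh(u)\leq C_0(u/v)^\beta\,\sh(v)$ for
$0<u\leq v\leq1$.
\end{hypothesis}

This hypothesis is in force everywhere except in Proposition~\ref{prop:counter}.

\begin{remark}[Examples]
Hypothesis~\ref{hyp} holds when $\sh(u)\asymp|u|^\alpha$ near $0$ for some
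$\alpha\in(0,2]$. If $g$ is absolutely continuous with finite Fisher
information $\sF_g:=\int g'^2/g$, then $\sh(u)\sim\sF_gu^2/4$ and $\alpha=2$.
Uniform and exponential densities have $\alpha=1$, and a Gamma density of shape
$\alpha<2$ has index $\alpha$. The hypothesis also holds, with $\beta=1$, for
every log-concave $g$. Indeed, $-\log(1-\sh/2)$ is then convex by Pr\'ekopa's
theorem, and it vanishes at $0$.
\end{remark}

\subsection{Asymptotic mixed normality under noise}

For $\tau\geq0$, let
\[
 m(\tau):=\min\{m\in\{1,2,\dots\}:\ m\,\sh(\sqrt m/\tau)\geq1\}.
\]
This is the number of consecutive observations needed to detect the
displacement of $X$ during these same observations. We have $m(0)=1$. If
$\sh(u)\asymp|u|^\alpha$, then $m(\tau)\asymp(1+\tau)^{2\alpha/(2+\alpha)}$.

\begin{proposition}\label{prop:info}
Let $\theta\in(-1,1)$, and let $\sF_k(\theta,\tau)$ be the Fisher information
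on $\theta$ in $(X_i+\tau\varepsilon_i)_{1\leq i\leq k}$. The limit
\[
 I(\theta,\tau):=\lim_{k\to\infty}\sF_k(\theta,\tau)/\sqrt{2k/\pi}
\]
exists. There are constants $c,C>0$, depending only on $\theta$ and $g$, such
that $c\leq I(\theta,\tau)\sqrt{m(\tau)}\leq C$ for all $\tau\geq0$.
\end{proposition}

Since $\EE L_k=\sqrt{2k/\pi}$, the number $I(\theta,\tau)$ is the information
per unit of local time. Stable convergence is always meant with respect to
$\sigma(X)$.

\begin{theorem}[Mixed normality at every noise level]\label{thm:main}
\leavevmode
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item Assume that $n/m(\tau_n)\to\infty$. Let $\theta\in(-1,1)$,
$r_n:=n^{1/4}\sqrt{I(\theta,\tau_n)}$ and
$\Delta_n:=r_n^{-1}\partial_\theta\log\Lambda_n(\theta)$. Under $\PP_\theta$,
$\Delta_n$ converges stably to $\sqrt{L_T}H$, where $H$ is standard Gaussian
and independent of $X$. For every $u_0>0$,
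\begin{equation}\label{eq:lamn}
 \sup_{|u|\leq u_0}\Bigl|\log\frac{\Lambda_n(\theta+u/r_n)}{\Lambda_n(\theta)}
 -u\Delta_n+\frac{u^2}{2}L_T\Bigr|\longrightarrow0\quad\text{in probability}.
\end{equation}
Moreover,
\begin{equation}\label{eq:mle}
 r_n(\theta_n-\theta)=\frac{\Delta_n}{L_T}+o_{\PP}(1)\cvstable\frac{H}{\sqrt{L_T}} .
\end{equation}
\item If $n/m(\tau_n)$ does not tend to infinity, no sequence of estimators is
consistent at all points of a nonempty open subinterval of $(-1,1)$.
\end{enumerate}
\end{theorem}

By Proposition~\ref{prop:info}, $r_n\asymp(n/m(\tau_n))^{1/4}$, which gives
\eqref{eq:rate}. For a constant level $\sigma>0$, the rate is
$n^{1/(4+2\alpha)}$.

\paragraph*{Statistical consequences.}
The local time can be estimated from the data (Lemma~\ref{lem:prelim}), so
\eqref{eq:lamn} is the local asymptotic mixed normality of the model. By the
convolution theorem of Jeganathan \cite{Jeg}, the limit law of a regular
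estimator is, given $L_T$, the convolution of the centered Gaussian law of
variance $1/L_T$ with some other law. Hence \eqref{eq:mle} says that the MLE is
efficient. Also, \eqref{eq:lamn} and \eqref{eq:mle} imply that
$2\log(\Lambda_n(\theta_n)/\Lambda_n(\theta))$ converges in law to $\chi^2_1$.
This yields confidence sets that require neither $r_n$ nor $L_T$.

\medskip
Hypothesis~\ref{hyp} cannot be removed from Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:counter}
There are a continuous density $g$ with $\frac23\varphi_1\leq g\leq\frac43\varphi_1$
and levels $\sigma_n$ such that $n/m(\tau_n)\to\infty$, but no sequence of
estimators is consistent at two distinct parameter values.
\end{proposition}

We do not know whether, for an arbitrary density, the MLE normalized by the
Fisher information has a mixed normal limit whenever this information
diverges. We also leave open the case of an unknown noise law.

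\subsection{The asymptotic variance}

\begin{theorem}[Small and large noise]\label{thm:coef}
Let $\theta\in(-1,1)$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item We have $\lim_{\tau\to0}I(\theta,\tau)=I(\theta,0)=s(\theta)^{-2}$.
\item There is $I_*(\theta)\in(0,\infty)$, not depending on $g$, such that
$\sqrt\tau\,I(\theta,\tau)\to\sF_g^{1/4}I_*(\theta)$ as $\tau\to\infty$ for
every $g$ with finite Fisher information.
\item We have
$\displaystyle I_*(0)=\frac1{2\sqrt{2\pi}}\int_0^\infty\frac{\mathrm du}{(u+e^{-u})^{3/2}}\approx0.54$.
\end{enumerate}
\end{theorem}

Thus \eqref{eq:LM} holds unchanged if $\sigma_n\sqrt n\to0$. For a constant
level $\sigma>0$ and $\sF_g<\infty$, it becomes
\[
 \Bigl(\frac{n\,\sF_g}{\sigma^2}\Bigr)^{1/8}(\theta_n-\theta)
 \cvstable\frac{H}{\sqrt{I_*(\theta)L_T}} .
\]

\section{Asymptotic behavior of the score}\label{sec:score}

We fix $\theta\in(-1,1)$ and write $\vartheta$ for a varying parameter. Unless
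a subscript says otherwise, the constants $c,C>0$ depend only on $g$ and
$\theta$. In particular, \emph{they do not depend on the noise level}.

\subsection{Change of scale}

Let $\tau\geq0$, $m:=m(\tau)$ and $\rho:=\tau/\sqrt m$. We take $m$ sampling
steps as the unit of time. By Brownian scaling, the data become
\begin{equation}\label{eq:model}
 Y_i=X_{i/m}+\rho\,\varepsilon_i,\qquad i\geq1,
\end{equation}
where $X$ is again an SBM. We write $\PP_{\vartheta,x}$ when $X_0=x$, and we
omit $\vartheta$ if it equals $\theta$ and $x$ if it equals $0$. Let
$Y_{(a,b]}$ be the family of the $Y_i$ with $i/m\in(a,b]$. Let
$\cY_t:=\sigma(Y_{(0,t]})$ and $\cF_t:=\cY_t\vee\sigma(X_{[0,t]})$.

The function $\sh$ is even, continuous, positive outside $0$, and tends to $2$
at infinity. Hypothesis~\ref{hyp} therefore gives
\begin{equation}\label{eq:h1}
 \sh(u)\leq C\min\bigl\{1,(u/(v\wedge1))^\beta\bigr\}\,\sh(v),\qquad 0<u\leq v .
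\end{equation}
As $\sqrt\sh$ is subadditive, $\sh(yu)\leq C(1+y^2)\sh(u)$ for all $y$. By the
minimality of $m$, we get $1\leq m\sh(1/\rho)\leq C$. Hence
\begin{equation}\label{eq:h2}
 m\sh(y/\rho)\leq C(1+y^2)\ \text{ for all }y,\qquad
 m\sh(y/\rho)\geq c(|y|\wedge\rho)^\beta\ \text{ if }|y|,\rho\geq1 .
\end{equation}
We recall that the Hellinger distance $\|\sqrt p-\sqrt q\|_2$ dominates the
total variation distance, and that its square is subadditive over products.

Since $p_\vartheta(k,x,y)\leq k^{-1/2}$, we have for all $\vartheta\in[-1,1]$,
$x\in\RR$ and integers $a\geq0$, $\ell\geq1$,
\begin{equation}\label{eq:occ}
 \sum_{k=a}^{a+\ell-1}\EE_{\vartheta,x}|f(X_k)|\leq C(\|f\|_\infty+\|f\|_1)\sqrt\ell .
\end{equation}
The next lemma is a uniform $L^2$ form of the local time approximation of
\cite{J98,LMT19,M}.

\begin{lemma}\label{lem:lt}
Let $\|f\|:=\sup_x(1+|x|)^3|f(x)|$. For $\vartheta\in[-1,1]$ and integers
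$K,M\geq1$,
\[
 \EE_\vartheta\Bigl(\sum_{k<K}f(X_{kM})-\frac{\mu_\vartheta(f)}{M}L_{KM}\Bigr)^2
 \leq C_M\|f\|^2\sqrt K .
\]
\end{lemma}

\begin{proof}
By scaling, take $M=1$. Since $\sup_z\sum_{k\geq1}|\varphi_k'(z)|<\infty$,
formula \eqref{eq:density} gives
\[
 \sum_{k\geq1}\bigl|p_\vartheta(k,x,y)-(1+\vartheta\sgn y)\varphi_k(x)\bigr|\leq C|y| .
\]
If $\mu_\vartheta(f)=0$, it follows that
$\sum_{k\geq0}|\EE_{\vartheta,x}f(X_k)|\leq C\|f\|$ for all $x$. Expanding the
square and using \eqref{eq:occ} proves the claim in this case. Next, let
$f_0(x):=\EE_{\vartheta,x}L_1=\int_0^1\varphi_t(x)\vd t$, so that
$\mu_\vartheta(f_0)=1$. The process $\sum_{k<K}f_0(X_k)-L_K$ is a martingale and
$\EE_{\vartheta,x}L_1^2\leq Ce^{-x^2/2}$. So the claim holds for $f_0$, by
\eqref{eq:occ}. In general, write
$f=(f-\mu_\vartheta(f)f_0)+\mu_\vartheta(f)f_0$.
\end{proof}

\subsection{A product over the excursions}

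For an integer $b\geq1$, let $\cG_b$ be generated by $\cY_b$, the path
$|X|_{[0,b]}$, and $X_0,X_1,\dots,X_b$. Consider the excursion intervals $e$
that start in $[0,b)$ and contain a sampling time. There are at most $mb$ of
them. The piece of path before the first zero is not counted as an excursion.

Let $O_e$ consist of the observations made during $e\cap(0,b]$, together with
the sign of $e$ if $e$ contains an integer. Given $|X|$, the $O_e$ are
independent with laws $\frac{1+\theta}2Q_e^++\frac{1-\theta}2Q_e^-$, where
$Q_e^\pm$ is the law of $O_e$ when the sign is $\pm$. Put
\[
 \kappa_e:=\frac{\mathrm d(Q_e^+-Q_e^-)}{\mathrm d(Q_e^++Q_e^-)}(O_e)\in[-1,1],
 \qquad a_e:=\frac{\kappa_e}{1+\theta\kappa_e} .
\]
The density of $\PP_{\theta+t,x}$ with respect to $\PP_{\theta,x}$ on $\cG_b$
is then $\prod_e(1+ta_e)$.

For integers $a\leq a'$, let $A_{a,a'}$ be the sum of the $a_e$ over the
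excursions that start in $[a,a')$. If $e$ contains an integer, then $\kappa_e$
is its sign. Hence $A_{a,a'}$ is a function of $(X_{[a,a']},Y_{(a,a']})$. For
any $\sigma$-field $\cH\subset\cG_b$, the likelihood ratio and the score are
\begin{equation}\label{eq:proj}
 \EE_x\Bigl[\prod_e(1+ta_e)\Bigm|\cH\Bigr]\qquad\text{and}\qquad\EE_x[A_{0,b}\mid\cH].
\end{equation}

\begin{lemma}\label{lem:mom}
For integers $0\leq a<a+\ell\leq b$,
\begin{equation}\label{eq:mom4}
 \EE_{\theta,x}A_{a,a+\ell}^4\leq C(1-|\theta|)^{-3}\,\ell\,e^{-x^2/(6b)},
\end{equation}
where $C$ depends only on $g$. For $|t|\leq c_b$,
\begin{equation}\label{eq:rem}
 \EE_x\Bigl(\prod_e(1+ta_e)-1-tA_{0,b}\Bigr)^2\leq C_b\,t^4e^{-x^2/(6b)} .
\end{equation}
\end{lemma}

\begin{proof}
Given $|X|$, the $a_e$ are independent and centered. For $p\geq2$, their
conditional absolute moments of order $p$ are at most $(1-|\theta|)^{1-p}v_e$,
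where $v_e:=\frac12\int\kappa_e^2\vd(Q_e^++Q_e^-)\leq1$. The number $v_e$ is
also at most the squared Hellinger distance between $Q_e^+$ and $Q_e^-$. So
$v_e\leq\sum_{i/m\in e}\sh(2X_{i/m}/\rho)$ if $e$ contains no integer. Among
the excursions starting in $[k,k+1)$, at most one contains an integer. By
\eqref{eq:h2}, the sum of their $v_e$ is at most $CV_k$, where
\[
 V_k:=\one\{X\text{ vanishes in }[k,k+1]\}\Bigl(1+\sup_{[k,k+1]}X^2\Bigr).
\]
Let $V:=\sum_{k=a}^{a+\ell-1}V_k$, which is either $0$ or at least $1$. The
conditional fourth moment of $A_{a,a+\ell}$ is thus at most
$C(1-|\theta|)^{-3}V^2$.

The process $|X|$ has the law of $|x+B|$. Therefore
$\EE_x[V_k^2\mid\cF_k]\leq Ce^{-X_k^2/4}$ and
$\EE_xe^{-X_k^2/4}=(1+k/2)^{-1/2}e^{-x^2/(4+2k)}$. Expanding the square and
applying \eqref{eq:occ} to the later factor,
\[
 \EE_xV^2\leq C\sqrt\ell\sum_{k=a}^{a+\ell-1}\EE_xe^{-X_k^2/4}\leq C\ell e^{-x^2/(6b)} .
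\]
This proves \eqref{eq:mom4}.

Now take $a=0$ and $\ell=b$. Products over distinct sets of excursions are
conditionally orthogonal. So the conditional second moment in \eqref{eq:rem} is
at most $Ct^4V^2e^{Ct^2V}$. Realize $|X|$ as $|x+B|$ and put
$B^*:=\sup_{[0,b]}|B|$. Then $V\leq b(1+4B^{*2})\one\{B^*\geq|x|\}$, and
\eqref{eq:rem} follows from $\EE\exp(B^{*2}/(3b))<\infty$.
\end{proof}

\subsection{Locating the hidden path}

One unit of time is enough to locate a Brownian path up to a tight error. We
use an estimator of Pitman type and Le Cam's bound on the affinity between
mixtures of product measures \cite[Chapter~16]{LC}, whose short proof is
included. Below, $\vec 1:=(1,\dots,1)\in\RR^m$.

\begin{lemma}\label{lem:loc}
For each $\tau$ there is a measurable $\Psi:\RR^m\to\RR$ with
$\Psi(y+z\vec1)=\Psi(y)+z$, such that the laws of
$\xi:=\Psi\bigl((B_{i/m}+\rho\varepsilon_i)_{1\leq i\leq m}\bigr)$,
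$\tau\geq0$, form a tight family.
\end{lemma}

\begin{proof}
If $\rho\leq1$, take $\Psi(y)=y_1$. Let $\rho>1$. Let $f$ be the density of
$(B_{i/m}+\rho\varepsilon_i)_{i\leq m}$, and put
$q_j(y):=\int_j^{j+1}f(y-z\vec1)\vd z$ and $q:=\sum_{j\in\mathbb Z}q_j$. Let
$\Psi(y)$ be the smallest median of the density $z\mapsto f(y-z\vec1)/q(y)$.
On the set where $q\in\{0,\infty\}$, which is shift invariant and has
probability zero, let $\Psi(y)=y_1$.

Adding to all coordinates an independent uniform variable on $[0,1]$ gives
data with density $q_0$ and does not change the error of $\Psi$. By the
definition of a median,
\[
 \PP(|\xi|>x+1)\leq2\sum_{|j|\geq x}\int\frac{q_0q_j}{q},\qquad x\geq1 .
\]
Let $G:=\{\sup_{[0,1]}|B|\leq x^{1/3},\ |\varepsilon_1|\leq x^{1/3}\}$, and let
$\tilde q_j\leq q_j$ be the contribution of $G$ to $q_j$. We have
$q_0q_j\leq(q_0-\tilde q_0)q_j+q_0(q_j-\tilde q_j)+\tilde q_0\tilde q_j$. Using
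shift invariance for the second term,
\begin{equation}\label{eq:pit}
 \PP(|\xi|>x+1)\leq4\PP(G^c)+2\sum_{|j|\geq x}\int\sqrt{\tilde q_0\tilde q_j}.
\end{equation}
The supports in the first coordinate show that the $j$-th integral vanishes
unless $|j|\leq5x^{1/3}\rho$. As $|j|\geq x$, we may therefore assume that
$|j|\wedge\rho\geq|j|^{2/3}/5$.

Now drop the constraint on $\varepsilon_1$, which increases $\tilde q_0$ and
$\tilde q_j$. Let $g_z$ be the density of $z+\rho\varepsilon_1$. We obtain
mixtures, of mass at most one, of products $\bigotimes_ig_{z_i}$ and
$\bigotimes_ig_{j+z_i}$ with $|z_i|\leq2|j|^{1/3}$. Put $d^2:=\sh(j/\rho)$. By
\eqref{eq:h1}, $\sh(z_i/\rho)\leq C|j|^{-\beta/3}d^2\leq d^2/16$ once $x$
exceeds a constant. So the factors lie in the Hellinger balls of radius $d/4$
around $g_0$ and $g_j$ respectively.

These balls are convex. In each mixture, the conditional density of a
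coordinate given the previous ones thus stays in the corresponding ball. Two
such conditional densities are at distance at least $d/2$, so their affinity
is at most $1-d^2/8$. Integrating the coordinates one by one and using
\eqref{eq:h2},
\[
 \int\sqrt{\tilde q_0\tilde q_j}\leq e^{-md^2/8}\leq\exp(-c|j|^{2\beta/3}).
\]
Hence \eqref{eq:pit} tends to $0$ as $x\to\infty$, uniformly in $\tau$.
\end{proof}

We set $\widehat X_k:=\Psi(Y_{(k,k+1]})$. An SBM is a Brownian motion until it
hits $0$. Hence, for every parameter value and every bounded $\psi$,
\begin{equation}\label{eq:err}
 \bigl|\EE[\psi(\widehat X_k-X_k)\mid\cF_k]-\EE\psi(\xi)\bigr|
 \leq2\|\psi\|_\infty e^{-X_k^2/2}.
\end{equation}

\subsection{Two conditioned paths meet quickly}

Fix an integer $b$, and let $\cH$ be either $\cY_b$ or $\cY_b\vee\sigma(X_b)$.
Under $\PP_x$, let $X'$ be a path on $[0,b]$ which, given $\cH$, is an
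independent copy of $X$. Note that $(X',Y)$ has the same law as $(X,Y)$.

\begin{lemma}\label{lem:meet}
For integers $0\leq a<a+\ell\leq b$, the event
$\cN:=\{X_t\neq X'_t\text{ for all }t\in[a,a+\ell]\}$ satisfies
$\PP_x(\cN)\leq C\ell^{-1/6}$.
\end{lemma}

\begin{proof}
All sums run over $a\leq k<a+\ell$, and $\delta\in(0,1]$ is chosen at the end.

\emph{Paths that do not meet are often close.} By \eqref{eq:err},
\eqref{eq:occ} and the orthogonality of martingale increments,
\begin{equation}\label{eq:conc}
 \EE_x\Bigl|\sum_k\psi(\widehat X_k-X_k)-\ell\,\EE\psi(\xi)\Bigr|
 \leq C\|\psi\|_\infty\sqrt\ell .
\end{equation}
The same bound holds with $X'$ in place of $X$. Let
$D_k:=\arctan(\widehat X_k-X_k)-\arctan(\widehat X_k-X'_k)$. On $\cN$, all the
$D_k$ have the same sign because the paths are continuous. So \eqref{eq:conc}
gives $\EE_x[\one_\cN\sum_k|D_k|]\leq C\sqrt\ell$.

By Lemma~\ref{lem:loc}, there is a constant $C_1$ with
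$\PP(|\xi|\leq C_1)\geq1/2$. If $|\widehat X_k-X_k|\leq C_1$, then either
$|X_k-X'_k|\leq\delta$ or $|D_k|\geq c\delta$. Applying \eqref{eq:conc} to
$\psi=\one_{[-C_1,C_1]}$, we get
\begin{equation}\label{eq:close}
 \frac\ell2\,\PP_x(\cN)\leq\sum_k\PP_x(\cN,\ |X_k-X_k'|\leq\delta)+\frac{C\sqrt\ell}{\delta}.
\end{equation}

\emph{Close paths meet.} Given $X_k=y$ with $|y|>1$, compare the law $P$ of
$(X_{[k,k+\delta]},Y_{(k,k+\delta]})$ with the law $Q$ under which the path is
a Brownian motion from $y$ and the observations are $y+\rho\varepsilon_i$. The
path hits $0$ with probability at most $e^{-1/(2\delta)}$, and there are at most
$m\delta$ observations. By \eqref{eq:h2},
$\|P-Q\|_{\mathrm{TV}}\leq C\sqrt\delta$.

Under $Q$, the law of the path given its endpoints and the observations is
that of a Brownian bridge. For any conditioning, the $P$-mean of the total
variation distance between the conditional laws under $P$ and $Q$ is at most
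$2\|P-Q\|_{\mathrm{TV}}$. By the Markov property, the law of $X_{[k,k+\delta]}$
given $\cH\vee\sigma(X_k,X_{k+\delta})$ is therefore within mean distance
$C\sqrt\delta$ of a Brownian bridge, on $\{|X_k|>1\}$. The same holds for
$X'$. The two pieces are independent given $\cH$ and their four endpoints.

Two independent Brownian bridges of duration $\delta$, with initial gap $d_0$
and final gap $d_1$, avoid each other with probability
$1-e^{-(d_0d_1)^+/\delta}$. If $|d_0|\leq\delta$, this is at most
\[
 |d_1|\leq\delta+|X_{k+\delta}-X_k|+|X'_{k+\delta}-X'_k|,
\]
and the right-hand side has mean at most $C\sqrt\delta$. Altogether,
\[
 \PP_x(\cN,\ |X_k-X'_k|\leq\delta)\leq\PP_x(|X_k|\leq2)+C\sqrt\delta .
\]
With \eqref{eq:close} and \eqref{eq:occ}, this gives
$\PP_x(\cN)\leq C(\sqrt\delta+\delta^{-1}\ell^{-1/2})$. Take
$\delta=\ell^{-1/3}$.
\end{proof}

By \eqref{eq:mom4}, a block of length $M$ carries information at most of order
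$M^{1/2}$. We now show that revealing one hidden position adds much less.

\begin{lemma}\label{lem:loss}
Let $1\leq M\leq b\leq2M$ be integers, and let
$\Gamma:=\EE_x[A_{0,b}\mid\cH\vee\sigma(X_M)]-\EE_x[A_{0,b}\mid\cH]$. Then
$\EE_x\Gamma^2\leq CM^{7/16}e^{-x^2/(24M)}$.
\end{lemma}

\begin{proof}
If $\rho=0$, or more generally if $X_M$ is $\cH$-measurable, then $\Gamma=0$.
We exclude this case. Let $\ell:=\lceil M^{3/4}\rceil$ and
$b':=(M+\ell)\wedge b$. Then
\[
 \EE_x\Gamma^2=\EE_x[\Gamma A_{0,b}]
 =\EE_x[\Gamma A_{0,M-\ell}]+\EE_x[\Gamma A_{M-\ell,b'}]+\EE_x[\Gamma A_{b',b}].
\]
By \eqref{eq:mom4}, the middle term is at most
$CM^{1/4}\ell^{1/4}e^{-x^2/(24M)}$.

Let $U:=A_{0,M-\ell}$, and let $U',\Gamma'$ be computed from $(X',Y)$. Since
$\EE_x[\Gamma\mid\cH]=0$,
\[
 2\EE_x[\Gamma U]=\EE_x[(\Gamma-\Gamma')(U-U')].
\]
Given $\cH$, the law of $(X,X')$ is that of two independent SBMs, or of two
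independent SBM bridges with the same endpoints, reweighted by a multiple of
\[
 \prod_ig\bigl((Y_i-X_{i/m})/\rho\bigr)\,g\bigl((Y_i-X'_{i/m})/\rho\bigr).
\]
If the paths meet in $[M-\ell,M]$, exchange them after their first meeting in
this interval. The exchange preserves the unweighted law, by the strong Markov
property, and it preserves the weight. It fixes $U-U'$ and changes the sign of
$\Gamma-\Gamma'$. So only the event $\cN$ of Lemma~\ref{lem:meet} contributes.
By H\"older's inequality and \eqref{eq:mom4},
\[
 |\EE_x[\Gamma U]|\leq2\|\Gamma\|_4\|U\|_4\,\PP_x(\cN)^{1/2}
 \leq CM^{1/2}\ell^{-1/12}e^{-x^2/(24M)} .
\]
The last term vanishes if $b'=b$. Otherwise we take $U:=A_{b',b}$ and the
interval $[M,M+\ell]$. The exchange now fixes $\Gamma-\Gamma'$ and changes the
sign of $U-U'$, which gives the same bound. Both $M^{1/4}\ell^{1/4}$ and
$M^{1/2}\ell^{-1/12}$ are of order $M^{7/16}$.
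\end{proof}

\subsection{Approximation of the score by a martingale}

From now on $M$ is a power of $2$. Define
\begin{gather*}
 S^M_k:=\EE\bigl[A_{kM,(k+1)M}\bigm|X_{kM},X_{(k+1)M},Y_{(kM,(k+1)M]}\bigr],\\
 j_M(x):=\EE_x(S_0^M)^2,\qquad J_M:=\mu_\theta(j_M)/M .
\end{gather*}
By the Markov property, $\sum_{k<K}S_k^M$ is the score of
$\cY_{KM}\vee\sigma(X_M,\dots,X_{KM})$. Its terms are martingale increments
for $(\cF_{kM})_k$, with conditional variances $j_M(X_{kM})$. By
\eqref{eq:mom4},
\begin{equation}\label{eq:jM}
 j_M(x)\leq C\sqrt Me^{-x^2/(12M)},\qquad J_M\leq C .
\end{equation}
For real $N\geq0$, let $S_N$ be the score of $\cY_N$.

\begin{proposition}\label{prop:score}
As $M\to\infty$, $J_M$ decreases to a limit $J=J(\theta,\tau)$, and
\begin{equation}\label{eq:J}
 0\leq J_M-J\leq CM^{-1/16}.
\end{equation}
For $N\geq M$ and $K:=\lceil N/M\rceil$,
\begin{equation}\label{eq:approx}
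 \EE\Bigl(S_N-\sum_{k<K}S_k^M\Bigr)^2\leq C\bigl(\sqrt N\,M^{-1/16}+\sqrt M\bigr).
\end{equation}
\end{proposition}

\begin{proof}
With $b=2M$ and $\cH=\cY_b\vee\sigma(X_b)$, we have the orthogonal
decomposition $S_0^M+S_1^M=S_0^{2M}+\Gamma$. As $\mu_\theta$ is invariant,
$2M(J_M-J_{2M})=\int\EE_x\Gamma^2\,\mu_\theta(\mathrm dx)$. By
Lemma~\ref{lem:loss} this is at most $CM^{15/16}$, and \eqref{eq:J} follows by
summation.

Suppose first that $N$ is a multiple of $M$. For $M'=M,2M,4M,\dots$, consider
the score of $\cY_N\vee\sigma(X_{kM'}:kM'\leq N)$. It equals
$\sum_{k<K}S_k^M$ for $M'=M$, and $S_N$ for $M'>N$. The difference between the
scores at levels $M'$ and $2M'$ is a sum of martingale increments, indexed by
the $k\geq0$ with $(2k+1)M'\leq N$. The $k$-th one is the variable $\Gamma$ of
Lemma~\ref{lem:loss} for the block starting at $2kM'$, with $M'$ in place of
$M$ and $b=\min(2M',N-2kM')$. The right endpoint is included in $\cH$ exactly
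when $b=2M'$. The variance of this difference is thus at most
\[
 CM'^{\,7/16}\sum_{0\leq k\leq N/(2M')}\EE e^{-X_{2kM'}^2/(24M')}
 \leq C\sqrt N\,M'^{\,-1/16},
\]
by scaling and \eqref{eq:occ}. The $\sigma$-fields decrease with $M'$, so the
differences are orthogonal. Summing over $M'$ proves \eqref{eq:approx} in this
case.

In general, $S_N$ is the orthogonal projection of $\sum_{k<K}S_k^M$ on
$L^2(\cY_N)$. It is therefore at least as close to this sum as $S_{(K-1)M}$ is.
We conclude with the first case and $\EE(S^M_{K-1})^2\leq C\sqrt M$.
\end{proof}

By Lemma~\ref{lem:lt}, $\EE(\sum_{k<K}S_k^M)^2=J_M\sqrt{2N/\pi}+O(N^{1/4})$ for
fixed $M$. Letting $N$ and then $M$ tend to infinity in
Proposition~\ref{prop:score}, we get $\EE S_N^2/\sqrt{2N/\pi}\to J$. Since
$\sF_k(\theta,\tau)=\EE S_{k/m}^2$, the limit in Proposition~\ref{prop:info}
exists, and
\begin{equation}\label{eq:IJ}
 I(\theta,\tau)=J(\theta,\tau)/\sqrt{m(\tau)},\qquad J(\theta,\tau)\leq C .
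\end{equation}
The lower bound on $J$ is proved in Section~\ref{sec:end}.

For later use, \eqref{eq:proj} and \eqref{eq:rem} show that the likelihood
ratio between $\theta+t$ and $\theta$ of the $k$-th block, given $X_{kM}$, is
\begin{equation}\label{eq:block}
 1+tS_k^M+\cR_k,\quad\text{with}\quad\EE[\cR_k\mid\cF_{kM}]=0,\quad
 \EE[\cR_k^2\mid\cF_{kM}]\leq C_Mt^4e^{-X_{kM}^2/(6M)}
\end{equation}
for $|t|\leq c_M$.

\section{The limiting information}\label{sec:coef}

We prove Theorem~\ref{thm:coef}. By \eqref{eq:jM}, \eqref{eq:J} and dominated
convergence, a limit of $J$ in $\tau$ is obtained from the limits of $j_M(x)$
for fixed $M$ and $x$.

\subsection{Small noise}

For small $\tau$ we have $m=1$ and $\rho=\tau$. Given $X_0=x_0$, the score of
$(X_1,\dots,X_M)$ is $F(X_1,\dots,X_M)$, where
$F(x_1,\dots,x_M):=\sum_{i<M}k_\theta(x_i,x_{i+1})$. For $\tau=0$ this is
$S_0^M$, so $J_M=s(\theta)^{-2}$ for every $M$. For $\tau>0$, $S_0^M$ is its
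conditional expectation given $(Y_{(0,M]},X_M)$. So $j_M(x_0)$ differs from its
value at $\tau=0$ by at most
$\EE_{x_0}(F(X_1,\dots,X_M)-F(Y_1,\dots,Y_M))^2$. This tends to $0$ with
$\tau$, since $F$ is bounded and almost everywhere continuous. This
proves~(i).

\subsection{Large regular noise}

Let $\sF_g<\infty$ and $\tau\to\infty$. From $\sh(u)\sim\sF_gu^2/4$ we get
$m\sim2\tau/\sqrt{\sF_g}$ and $m\sF_g/\rho^2\to4$. Fix $M$ and $x$. Let
$\mathcal A_\tau(t)$ be the Hellinger affinity between the laws of
$(Y_{(0,M]},X_M)$ under $\PP_{\theta,x}$ and $\PP_{\theta+t,x}$. For $z\geq-1$,
we have $|\sqrt{1+z}-1-z/2+z^2/8|\leq C\min(|z|^3,z^2)$. With \eqref{eq:block}
and \eqref{eq:mom4}, this gives
\[
 |\mathcal A_\tau(t)-1+t^2j_M(x)/8|\leq C_M|t|^3\qquad\text{uniformly in }\tau .
\]
To see that $j_M(x)$ has a limit which does not depend on $g$, it is thus
enough to prove the same for $\mathcal A_\tau(t)$, with $t$ small and fixed.

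Let $\eta>0$. Choose a measurable map $\Pi$ from paths on $[0,M]$ to a finite
set $\mathcal Z$ of step functions, such that
$\EE_{\vartheta,x}\|X-\Pi(X)\|_\infty^2\leq\eta^2$ for
$\vartheta\in\{\theta,\theta+t\}$. Replace $X$ by $\Pi(X)$ in \eqref{eq:model}.
Since $m\sh(y/\rho)\leq Cy^2$ for large $\tau$, this moves the two laws by at
most $C_M\eta$ in Hellinger distance. So it suffices to treat the modified
model.

For $z\in\mathcal Z$, let $q_z^\tau$ be the density of
$(z(i/m)+\rho\varepsilon_i)_{i\leq mM}$. Let $\pi_\vartheta(z,y)$ be the joint
density of $(\Pi(X),X_M)$. The modified affinity is
\[
 \int_\RR\mathrm dy\int_{\RR^{mM}}
 \Bigl(\sum_z\pi_\theta(z,y)q_z^\tau\Bigr)^{1/2}
 \Bigl(\sum_z\pi_{\theta+t}(z,y)q_z^\tau\Bigr)^{1/2}.
\]
A location model with finite Fisher information is locally asymptotically
normal \cite[Theorem~7.2]{vdV}. Apply this on each interval where all the
$z\in\mathcal Z$ are constant. The finite experiment
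$(q^\tau_z)_{z\in\mathcal Z}$ then converges weakly to the observation of
$2\int_0^\cdot z(v)\vd v+W$ on $[0,M]$, with $W$ a Brownian motion. Under weak
convergence of finite experiments, the integral of any continuous, positively
homogeneous function of degree one of the densities converges
\cite[Chapter~3]{LC}. So the inner integral has a limit which does not depend
on $g$. It is bounded by $(p_\theta(M,x,y)p_{\theta+t}(M,x,y))^{1/2}$, and
dominated convergence applies.

Hence $J(\theta,\tau)$ tends to a limit $J_*(\theta)$ which does not depend on
$g$. By \eqref{eq:IJ}, (ii) holds with $I_*=J_*/\sqrt2$. Positivity follows from
Proposition~\ref{prop:info}, whose proof does not use this section.

\subsection{The value at zero}

By (ii), we may take $g=\varphi_1$. Let $\theta=0$ and $\tau>0$, and consider
$Y_i=X_i+\tau\varepsilon_i$ for $i\leq k$. In this subsection, constants may
depend on $\tau$. Let
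$f_t^{x,y}(z):=\varphi_t(z-x)\varphi_{1-t}(y-z)/\varphi_1(y-x)$ be the marginal
density of a Brownian bridge. Differentiating the identity
$\int_0^1\varphi_t(x)\varphi_{1-t}(y)\vd t=\int_{|x|+|y|}^\infty\varphi_1$, we
find for $xy\neq0$
\[
 k_0(x,y)=\frac{\sgn y-\sgn x}2+\frac12\int_0^1(f_t^{x,y})'(0)\vd t,
 \qquad\int_0^1|(f_t^{x,y})'(0)|\vd t\leq2 .
\]
Sum over the steps and condition on $Y$. The signs telescope and
$|k_0|\leq1$. So, for a fixed integer $t_0\geq1$, the score equals
$\frac12\int_{t_0}^k\pi_t'(0)\vd t$ up to a bounded term, where $\pi_t$ is the
Gaussian conditional density of $X_t$ given $Y$.

For $v<t$, let $\gamma=\gamma_k(v,t)$ be the conditional covariance of $X_v$
and $X_t$, which is deterministic. If $X'$ is a conditionally independent copy
of $X$, then $(X_v,X'_t)$ is centered Gaussian with variances $v,t$ and
covariance $v-\gamma$. The mixed second derivative of its density at the origin
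is
\begin{equation}\label{eq:mixed}
 \EE[\pi_v'(0)\pi_t'(0)]=\frac{v-\gamma}{2\pi\,\bigl(v(t-v+2\gamma)-\gamma^2\bigr)^{3/2}} .
\end{equation}
On $[1,k]$, the conditional variances lie between two positive constants. Also
$t-v+2\gamma$ is at least the sum of the conditional variances of $X_v$ and
$X_t$. For $t_0$ large, \eqref{eq:mixed} is therefore bounded by
$Cv^{-1/2}(1+t-v)^{-3/2}$.

The conditional precision matrix of $(X_1,\dots,X_k)$ is tridiagonal, with
entries $-1$, $2+\tau^{-2}$, $-1$ except at the ends. Far from both ends,
$\gamma_k$ thus converges to a function $\gamma_\infty$ given at integer times
by
\[
 \gamma_\infty(i,j)=\frac{\lambda^{|i-j|}}{\lambda^{-1}-\lambda},
 \qquad\text{where }\lambda+\lambda^{-1}=2+\tau^{-2},\ \lambda<1 .
\]
At other times, $\gamma_\infty$ is the bilinear interpolation of these values,
plus the bridge covariance when both times lie in the same unit interval.
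Integrating \eqref{eq:mixed} and using dominated convergence,
\[
 I(0,\tau)=\frac1{2\sqrt{2\pi}}\int_0^1\!\!\int_0^\infty
 \bigl(u+2\gamma_\infty(v,v+u)\bigr)^{-3/2}\vd u\vd v .
\]
As $\tau\to\infty$, $2\gamma_\infty(v,v+\tau u)/\tau\to e^{-u}$ locally
uniformly, and $\gamma_\infty\geq0$. Replacing $u$ by $\tau u$ in the integral
gives (iii).

\section{Proofs of the asymptotic results}\label{sec:proofs}

\subsection{A preliminary estimator}

Without noise, the log-likelihood is concave. Here we have no such property
at hand, and we need a statistic that rules out distant parameters. We use
occupation sums from which the error $\xi$ has been removed by deconvolution.
We keep the setting \eqref{eq:model}.

\begin{lemma}\label{lem:prelim}
For $\tau\geq0$ and $N\geq1$, there are $\cY_N$-measurable variables $U_1,U_2$
and functions $d_1,d_2$ such that, for all $\vartheta\in[-1,1]$,
\[
 \EE_\vartheta\bigl(U_j-d_j(\vartheta)L_N\bigr)^2\leq C\sqrt N,\qquad
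 |d_1(\vartheta)|\leq2,\qquad\tfrac12\leq d_2(\vartheta)\leq2,
\]
and $d:=d_1/d_2$ satisfies $|d(\vartheta)-d(\theta)|\geq|\vartheta-\theta|/2$.
\end{lemma}

\begin{proof}
Fix real Schwartz functions $\phi_1$ (odd) and $\phi_2$ (even) with Fourier
transforms supported in $[-1,1]$ and $\int\phi_1\sgn=\int\phi_2=1$. Fix a real
Schwartz function $\chi$ whose Fourier transform equals $1$ on $[-1,1]$. Let
$\chi_R:=\chi(\cdot/R)/R$, $Pf(x):=\EE f(x+\xi)$ and
$Df:=(\chi_R-P\chi_R)*f$. By Lemma~\ref{lem:loc}, for $R$ large and all $\tau$,
\[
 \|\chi_R-P\chi_R\|_1\leq\EE\min\bigl(2\|\chi\|_1,\|\chi'\|_1|\xi|/R\bigr)\leq\tfrac12 .
\]
So $w_j:=\sum_{l\geq0}D^l[\phi_j(\cdot/R)]$ satisfies $\|w_j\|_\infty\leq C$
and $\|w_j\|_1\leq CR$. On functions with spectrum in $[-1/R,1/R]$ we have
$D=\mathrm{Id}-P$. Hence $Pw_j=\phi_j(\cdot/R)$. Set
\[
 U_j:=\frac1R\sum_{k<\lfloor N\rfloor}w_j(\widehat X_k),\qquad
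 f_{j,\vartheta}(x):=\EE_{\vartheta,x}w_j(\widehat X_0),\qquad
 d_j(\vartheta):=\frac{\mu_\vartheta(f_{j,\vartheta})}R .
\]
Then $f_{j,0}=\phi_j(\cdot/R)$. The function $f_{j,\vartheta}(x)$ is a
polynomial in $\vartheta$. By \eqref{eq:proj} and \eqref{eq:mom4},
\[
 |\partial_\vartheta f_{j,\vartheta}(x)|\leq C(1-|\vartheta|)^{-3/4}e^{-x^2/24},
\]
with $C$ independent of $R$. The singularity at $\pm1$ is integrable. So
$\omega_j(\vartheta):=\mu_\vartheta(f_{j,\vartheta}-f_{j,0})$ satisfies
$|\omega_j|\leq C$ and
$|\omega_j(\vartheta)-\omega_j(\theta)|\leq C|\vartheta-\theta|$ on $[-1,1]$.
Since $d_1(\vartheta)=\vartheta+\omega_1(\vartheta)/R$ and
$d_2(\vartheta)=1+\omega_2(\vartheta)/R$, the claims on $d_1$, $d_2$ and $d$
hold for a large constant $R$, which we now fix.

The variables $w_j(\widehat X_k)-f_{j,\vartheta}(X_k)$ are martingale
increments. By \eqref{eq:err}, their conditional variances are at most
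$C(P|w_j|(X_k)+e^{-X_k^2/2})$. By \eqref{eq:occ}, their sum has variance at
most $C\sqrt N$. We conclude by applying Lemma~\ref{lem:lt} to
$f_{j,\vartheta}$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:main} and Proposition~\ref{prop:info}}
\label{sec:end}

By scaling we may take $T=1$, at the price of replacing $n$ by $nT$, which
need not be an integer. We use \eqref{eq:model} with $\tau=\tau_n$ and horizon
$N:=n/m(\tau_n)$. The local time of the original process is
$\sL_t:=L_{Nt}/\sqrt N$, and $r_n=N^{1/4}\sqrt J$ by \eqref{eq:IJ}. By
\eqref{eq:proj} and \eqref{eq:mom4}, the score $S_N(\vartheta)$ at
$\vartheta\in(-1,1)$ satisfies
\begin{equation}\label{eq:S4}
 \EE_\vartheta S_N(\vartheta)^4\leq C(1-|\vartheta|)^{-3}\lceil N\rceil .
\end{equation}

Suppose that $N$ is bounded along a subsequence. Along it, \eqref{eq:S4} shows
that the law of the data is locally Lipschitz in $\vartheta$ for the total
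variation distance, uniformly in $n$. Two close parameters then cannot be
separated with errors tending to zero. This proves (ii).

Assume now that $N\to\infty$. It suffices to argue along subsequences. We may
thus assume that each $J_M$ converges as $n\to\infty$, and that
$J\to\bar J\geq0$. Put $\vartheta_u:=\theta+uN^{-1/4}$ and
$Z_n(u):=\Lambda_n(\vartheta_u)/\Lambda_n(\theta)$.

\paragraph*{Step 1: the score.}
We use the following case of Jacod's stable limit theorem
\cite[Theorem~2.2.15]{JP}. Let the filtration be generated by a
multidimensional Brownian motion $W$. Let $\zeta_k^n$ be martingale increments
along a regular grid whose step tends to $0$, and let $\Delta^n_kW$ be the
corresponding increments of $W$. Suppose that, summed up to any time $t$, the
conditional expectations of $(\zeta_k^n)^2$, $(\zeta^n_k)^4$ and
$\zeta_k^n\Delta_k^nW$ converge in probability to $\Sigma_t$, $0$ and $0$, with
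$\Sigma$ continuous. Then the sum of the $\zeta_k^n$ up to time $1$ converges
stably to $\sqrt{\Sigma_1}H$.

In the original time scale, realize $\varepsilon_i$ as a function of
$B'_{i/n}-B'_{(i-1)/n}$, where $B'$ is an independent Brownian motion. This
does not change the joint law of the path and the data. Take $W=(B,B')$, the
step $M/N$ with $M$ fixed, and $\zeta_k^n=N^{-1/4}S_k^M$. By
Lemma~\ref{lem:lt}, the first sum is $J_M\sL_t+o_\PP(1)$. By \eqref{eq:mom4}
and \eqref{eq:occ}, the second is $O_\PP(N^{-1/2})$. By the Cauchy--Schwarz
inequality, the third is at most
$C_MN^{-3/4}\sum_k\sqrt{j_M(X_{kM})}=O_\PP(N^{-1/4})$. So the theorem applies.
Letting $M\to\infty$ with Proposition~\ref{prop:score},
\begin{equation}\label{eq:clt}
 N^{-1/4}S_N\cvstable\sqrt{\bar J\,\sL_1}\,H .
\end{equation}

\paragraph*{Step 2: the likelihood ratio.}
We claim that, uniformly for $u$ in compact sets,
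\begin{equation}\label{eq:exp}
 \log Z_n(u)=uN^{-1/4}S_N-\tfrac12u^2J\,\sL_1+o_\PP(1).
\end{equation}
Fix $u$ and $M$. Let $Z_n^M$ be the product over $k<K=\lceil N/M\rceil$ of the
ratios \eqref{eq:block}, with $t=uN^{-1/4}$. Then
$Z_n(u)=\EE[Z_n^M\mid\cY_N]$. Both $\sum_k\EE\cR_k^2$ and
$\sum_k\EE(tS_k^M)^4$ are $O(N^{-1/2})$. So $\sum_k\cR_k$, $\sum_k\cR_k^2$ and
$\max_k|tS_k^M|$ tend to $0$ in probability, and
$\sum_k(tS_k^M)^2=u^2J_M\sL_1+o_\PP(1)$. Expanding the logarithm,
\[
 \log Z_n^M=t\sum_{k<K}S_k^M-\tfrac12u^2J_M\sL_1+o_\PP(1).
\]
By Proposition~\ref{prop:score} and Lemma~\ref{lem:prelim}, if $M_n\to\infty$
slowly enough, then $Z_n^{M_n}-\widetilde Z_n\to0$ in probability, where
\[
 \widetilde Z_n:=\exp\Bigl(uN^{-1/4}S_N-\frac{u^2J\,U_2}{2d_2(\theta)\sqrt N}\Bigr)
\]
is $\cY_N$-measurable. By \eqref{eq:clt}, $Z_n^{M_n}$ converges in law to a
variable of mean $1$. Being nonnegative with mean $1$, it is uniformly
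integrable. Hence
\[
 \lim_{z\to\infty}\limsup_{n\to\infty}\EE\bigl|Z_n^{M_n}-\widetilde Z_n\wedge z\bigr|=0 .
\]
Conditioning on $\cY_N$ gives the same with $Z_n(u)$ in place of $Z_n^{M_n}$.
This proves \eqref{eq:exp} for fixed $u$.

By \eqref{eq:S4}, for $n$ large,
\[
 \EE\int_{-u_0}^{u_0}\bigl(\partial_u\sqrt{Z_n(u)}\bigr)^2\vd u
 =\frac1{4\sqrt N}\int_{-u_0}^{u_0}\EE_{\vartheta_u}S_N(\vartheta_u)^2\vd u\leq Cu_0 .
\]
So the $1/2$-H\"older seminorm of $\sqrt{Z_n}$ on $[-u_0,u_0]$ is tight. The
coefficients of the polynomial in \eqref{eq:exp} are tight as well. The
uniformity follows.

\paragraph*{Step 3: the information does not degenerate.}
For $\eta>0$, let
\[
 \Omega_\eta:=\bigl\{U_2\geq\eta\sqrt N,\ |U_1-d(\theta)U_2|\leq N^{1/4}/\eta\bigr\}\in\cY_N .
\]
Since $\sL_1>0$ almost surely, Lemma~\ref{lem:prelim} gives
$\lim_{\eta\to0}\liminf_n\PP_\theta(\Omega_\eta)=1$. Let $|u|\geq4/\eta^2$ and
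$\vartheta_u\in[-1,1]$. On $\Omega_\eta$, we have
$|U_1-d(\vartheta_u)U_2|\geq\eta|u|N^{1/4}/4$. The second moment of the
left-hand side under $\PP_{\vartheta_u}$ is at most $C\sqrt N$. Therefore
\begin{equation}\label{eq:test}
 \PP_{\vartheta_u}(\Omega_\eta)\leq C(\eta u)^{-2}.
\end{equation}
Suppose that $\bar J=0$. By \eqref{eq:clt} and \eqref{eq:exp}, $Z_n(u)\to1$ in
probability, hence in $L^1$. So
$\PP_{\vartheta_u}(\Omega_\eta)-\PP_\theta(\Omega_\eta)\to0$ for every $u$.
This contradicts \eqref{eq:test} for $\eta$ small and $u$ large. Thus
$\bar J>0$.

Any sequence of values of $\tau$ occurs as a subsequence of some $(\tau_n)$ with
$n/m(\tau_n)\to\infty$. Hence $\inf_\tau J(\theta,\tau)>0$. With
\eqref{eq:IJ}, this completes the proof of Proposition~\ref{prop:info}. Now
\eqref{eq:clt} and \eqref{eq:exp} give the convergence of $\Delta_n$ and
\eqref{eq:lamn}.

\paragraph*{Step 4: the maximizer.}
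Let $\hat u_n:=N^{1/4}(\theta_n-\theta)$, let $u_0\geq4/\eta^2$, and let $n$ be
large. Below, $u$ is restricted to $\vartheta_u\in[-1,1]$. If
$|\hat u_n|\geq u_0$, then
\[
 1\leq\sup_{|u|\geq u_0}Z_n(u)\leq Z_n(u_0)+Z_n(-u_0)+\int_{|u|\geq u_0}|Z_n'(u)|\vd u .
\]
We have $\EE[\one_{\Omega_\eta}Z_n(\pm u_0)]\leq C_\eta u_0^{-2}$ by
\eqref{eq:test}. By H\"older's inequality, \eqref{eq:S4} and \eqref{eq:test},
\[
 \EE\bigl[\one_{\Omega_\eta}|Z_n'(u)|\bigr]
 =N^{-1/4}\,\EE_{\vartheta_u}\bigl[\one_{\Omega_\eta}|S_N(\vartheta_u)|\bigr]
 \leq C_\eta|u|^{-3/2}(1-|\vartheta_u|)^{-3/4}.
\]
We integrate separately over $|\vartheta_u-\theta|\leq(1-|\theta|)/2$ and its
complement. This gives
\[
 \PP_\theta(\Omega_\eta,\ |\hat u_n|\geq u_0)\leq C_\eta\bigl(u_0^{-1/2}+N^{-1/8}\bigr).
\]
So $\hat u_n$ is tight. Since \eqref{eq:exp} is locally uniform and
$\bar J\sL_1>0$, we get $\hat u_n=N^{-1/4}S_N/(J\sL_1)+o_\PP(1)$. Multiplying
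by $\sqrt J$ gives \eqref{eq:mle}. \qed

\subsection{Proof of Proposition~\ref{prop:counter}}

We add to the Gaussian density oscillations that increase $\sh$ but are too
fast to be of any use. Let
\[
 g_k(y):=\varphi_1(y)\Bigl(1+\sum_{j=1}^k4^{-j}\sin(\lambda_jy)\Bigr),
 \qquad g:=\lim_{k\to\infty}g_k .
\]
These are densities, and $g$ has the stated bounds. Let $n_k:=32^k$, and let
$\sigma_n=0$ for all other $n$. We choose $\sigma_{n_k}$ and $\lambda_k\geq1$
by induction.

First take $\sigma_{n_k}$ so large that, with noise density $g_{k-1}$ and
$n=n_k$, the laws of the data under any two parameters are within $1/k$ in
total variation. This is possible because translations are continuous in
$L^1$. Then take for $\lambda_k$ an odd multiple of $\pi\tau_{n_k}$, so large
that replacing $g_{k-1}$ by $g_k$ moves the law of the data by at most
$2^{-k}$, for $n=n_1,\dots,n_k$ and all parameters. This is possible too.
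Indeed, $g_k\to g_{k-1}$ weakly as $\lambda_k\to\infty$, and convolution with
the density of $(X_{i/n})_i$ turns weak convergence into convergence in total
variation. This density is a polynomial in $\theta$ with integrable
coefficients, so the convergence is uniform in $\theta$.

With noise density $g$ and $n=n_k$, the laws under any two parameters are now
within $1/k+2^{2-k}$. So no estimator is consistent at two distinct points.

On the other hand, $\int\varphi_1(y)\sin(\lambda_jy)\sin(\lambda_ky)\vd y\geq0$
for all $j$, and the term $j=k$ is at least $1/4$. Hence the Fourier transform
of $g$ satisfies $|\hat g(\lambda_k)|\geq4^{-k-1}$. If $u$ is an odd multiple of
$1/\tau_{n_k}$, then $e^{i\lambda_ku}=-1$, and
\[
 \sqrt{\sh(u)}\geq\tfrac12\|g(\cdot-u)-g\|_1\geq|\hat g(\lambda_k)|\geq4^{-k-1}.
\]
Therefore $m(\tau_{n_k})\leq(4^{k+1}+1)^2=o(n_k)$, and $n/m(\tau_n)\to\infty$.
\qed

\begin{thebibliography}{99}

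\bibitem{AM} A.~Anagnostakis and S.~Mazzonetto.
On the number of crossings and bouncings of a diffusion at a sticky threshold.
arXiv:2411.08846.

\bibitem{BJR} M.~Bibinger, M.~Jirak and M.~Rei\ss.
Volatility estimation under one-sided errors with applications to limit order books.
\emph{Ann. Appl. Probab.} 26, 2016. arXiv:1408.3768.

\bibitem{BRR} P.~J. Bickel, Y.~Ritov and T.~Ryd\'en.
Asymptotic normality of the maximum-likelihood estimator for general hidden Markov models.
\emph{Ann. Statist.} 26:1614--1635, 1998.

\bibitem{BHR} J.~Brutsche, S.~Hahn and A.~Rohde.
Self-organized regime switching in null-recurrent dynamics.
arXiv:2604.25368.

\bibitem{DMOH} R.~Douc, E.~Moulines, J.~Olsson and R.~van Handel.
Consistency of the maximum likelihood estimator for general hidden Markov models.
\emph{Ann. Statist.} 39:474--513, 2011.

\bibitem{DMR} R.~Douc, E.~Moulines and Y.~Ritov.
Forgetting of the initial condition for the filter in general state-space hidden Markov chain: a coupling approach.
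\emph{Electron. J. Probab.} 14, 2009. arXiv:0712.0285.

\bibitem{GJ} A.~Gloter and J.~Jacod.
Diffusions with measurement errors. I. Local asymptotic normality.
\emph{ESAIM Probab. Stat.} 5:225--242, 2001.

\bibitem{IH} I.~A. Ibragimov and R.~Z. Has'minskii.
\emph{Statistical Estimation: Asymptotic Theory}. Springer, 1981.

\bibitem{J98} J.~Jacod.
Rates of convergence to the local time of a diffusion.
\emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 34:505--544, 1998.

\bibitem{JP} J.~Jacod and P.~Protter.
\emph{Discretization of Processes}. Springer, 2012.

\bibitem{Jeg} P.~Jeganathan.
On the asymptotic theory of estimation when the limit of the log-likelihood ratios is mixed normal.
\emph{Sankhy\=a Ser. A} 44:173--212, 1982.

\bibitem{KM} S.~Karlin and J.~McGregor.
Coincidence probabilities.
\emph{Pacific J. Math.} 9:1141--1164, 1959.

\bibitem{LC} L.~Le Cam.
\emph{Asymptotic Methods in Statistical Decision Theory}. Springer, 1986.

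\bibitem{L06} A.~Lejay.
On the constructions of the skew Brownian motion.
\emph{Probab. Surv.} 3:413--466, 2006.

\bibitem{LM} A.~Lejay and S.~Mazzonetto.
Maximum likelihood estimator for skew Brownian motion: the convergence rate.
arXiv:2302.02954.

\bibitem{LMT14} A.~Lejay, E.~Mordecki and S.~Torres.
Is a Brownian motion skew?
\emph{Scand. J. Stat.} 41:346--364, 2014.

\bibitem{LMT19} A.~Lejay, E.~Mordecki and S.~Torres.
Two consistent estimators for the skew Brownian motion.
\emph{ESAIM Probab. Stat.} 23:567--583, 2019.

\bibitem{M} S.~Mazzonetto.
Rates of convergence to the local time of oscillating and skew Brownian motions.
arXiv:1912.04858.

\bibitem{vdV} A.~W. van der Vaart.
\emph{Asymptotic Statistics}. Cambridge University Press, 1998.

\end{thebibliography}

\end{document}
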